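\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Singular extremal solutions of Lane-Emden and Gelfand problems on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the extremal solutions of the system
\[ -\Delta u=\lambda(v+1)^p,\qquad -\Delta v=\gamma(u+1)^\theta,\qquad 1<p\le\theta, \]
and of the equation $-\Delta u=\lambda e^u$, with zero Dirichlet data. We prove that in all sufficiently large dimensions they are unbounded on every smooth convex body of revolution, whatever its proportions, and on every smooth convex domain with the symmetries of the cube. For these domains a question of Brezis and V\'azquez thus has a positive answer. Arbitrarily flat spheroids are included, so the thin domain regularity theorem, as it is currently quoted, fails in high dimensions. We prove that it does hold for flat spheroids up to dimension $16$, and we find other ellipsoids with bounded extremal solutions in every dimension.
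\end{abstract}

\noindent{\it\footnotesize 2020 Mathematics Subject Classification.} {\footnotesize 35J47, 35J61, 35B35, 35B65.}

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain, let $1<p\le\theta$, and consider
\[
(N)_{\lambda,\gamma}\qquad\left\{\begin{array}{ll}
-\Delta u=\lambda(v+1)^p&\mbox{in }\Omega,\\
-\Delta v=\gamma(u+1)^\theta&\mbox{in }\Omega,\\
u=v=0&\mbox{on }\partial\Omega,
\end{array}\right.
\]
with $\lambda,\gamma>0$. Cowan \cite{Co} showed that in low dimensions the extremal solutions of this system are bounded on every domain. We take up the converse question: does a high dimension force them to be singular when $\Omega$ is far from a ball? The question originates in the scalar theory.

\subsection{The scalar equation}

Let $f$ be smooth, increasing, convex and superlinear, with $f(0)=1$. The problem
\[ (Q)_\lambda\qquad -\Delta u=\lambda f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega \]
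has a smooth, semi-stable \textbf{minimal solution} for $0<\lambda<\lambda^*$ and no solution for $\lambda>\lambda^*$. As $\lambda\nearrow\lambda^*$ the minimal solutions increase to the \textbf{extremal solution} $u^*$; see \cite{BCMR,BV,CR}. The case $f(u)=e^u$ is the Gelfand problem.

For $N\le9$ the function $u^*$ is bounded, by \cite{CR} for the exponential and by \cite{CFRS} in general. For $N\ge10$ the extremal solution of the Gelfand problem on the unit ball is $-2\log|x|$ \cite{JL,BV}. Brezis and V\'azquez asked whether it is unbounded on every smooth convex domain when $N\ge10$. This is the first half of Open Problem 6.1 in \cite{Br}. The second half asks whether one can at least obtain an unbounded $u^*$ by adapting $f$ to $\Omega$. The literature contains the following.

\begin{itemize}
\item D\'avila and Dupaigne \cite{DD} proved that for $f(u)=e^u$ and $N\ge11$ the singularity survives small perturbations of the ball. As far as we know, these were the only nonradial convex examples for the exponential.

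\item The second half of the problem was answered by Yu and Zhou \cite{YZ} for thin ellipsoids of large dimension, and in \cite{X} for all smooth convex domains with $N\ge10$. In both papers $f$ is constructed from the domain.

\item The accepted negative answer to the first half comes from a thin domain theorem, which goes back to Dancer \cite{Da} and to \cite{DD}. As it is quoted in \cite{YZ,X}, with no upper bound on $N$, it makes the Gelfand extremal solution bounded on the flat spheroid
\[ E_\e=\{(x',z)\in\R^{N-1}\times\R:\ |x'|^2+z^2/\e^2<1\} \]
for small $\e$. We shall see that this is false for large $N$.
\end{itemize}

For the system, the corresponding framework is due to Montenegro.

\begin{thm*}[Montenegro \cite{Mo}]
Fix $\sigma>0$. There is $\lambda^*\in(0,\infty)$ such that $(N)_{\lambda,\sigma\lambda}$ has a smooth minimal solution for $\lambda<\lambda^*$ and no smooth solution for $\lambda>\lambda^*$. The minimal solutions increase with $\lambda$, and the principal eigenvalue of the linearized system at each of them is nonnegative.
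\end{thm*}

Their limit $(u^*,v^*)$ is the extremal solution on the ray $\gamma=\sigma\lambda$. If one component is bounded, so is the other. The work on systems closest to our subject is the following.

\begin{itemize}
\item In \cite{Co} the extremal solutions are shown to be bounded when
\[ \frac N2<1+\frac{2(\theta+1)}{p\theta-1}\Big(s+\sqrt{s^2-s}\Big),\qquad s=\sqrt{\frac{p\theta(p+1)}{\theta+1}}. \]
\item Chen, Dupaigne and Ghergu \cite{CDG} found the Joseph--Lundgren curve, which decides the stability of radial entire solutions. Dupaigne, Ghergu and Hajlaoui \cite{DGH} excluded positive stable entire solutions for $N\le10$.
\end{itemize}

\section{Main Results}

A \emph{body of revolution} is a domain invariant under the orthogonal transformations of the first $N-1$ coordinates.

\begin{thm}\label{rev}
There is $N_0=N_0(p,\theta)$ such that, if $N\ge N_0$ and $\Omega\subset\R^N$ is any smooth bounded convex body of revolution, then all extremal solutions of $(N)_{\lambda,\gamma}$ are unbounded. The same holds for the Gelfand problem, with an absolute constant $N_0$.
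\end{thm}

\begin{thm}\label{cube}
Let $\Omega\subset\R^N$ be smooth, bounded, convex, and invariant under permutations and sign changes of the coordinates. If $N\ge N_1(p,\theta)$, then all extremal solutions of $(N)_{\lambda,\gamma}$ are unbounded. The same holds for the Gelfand problem if $N\ge170$.
\end{thm}

The thresholds depend neither on the domain nor on the ray. Taking $p=\theta$ and $\lambda=\gamma$ covers $(Q)_\lambda$ with $f(u)=(1+u)^p$.

Theorem \ref{rev} applies to $E_\e$ for every $\e>0$. Flat spheroids therefore do not settle the first half of Brezis' problem in high dimensions. The next theorem shows that its answer for general convex domains is nevertheless negative.

\begin{thm}\label{bdd}
\begin{enumerate}
\item[(a)] If $2\le N\le16$ and $\e$ is small, the Gelfand extremal solution on $E_\e$ is bounded.
\item[(b)] In every dimension there is an ellipsoid on which the Gelfand extremal solution is bounded. The same holds for $(N)_{\lambda,\sigma\lambda}$, for any given $p,\theta,\sigma$.
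\end{enumerate}
\end{thm}

Thus $N_0\ge17$ for the exponential. Our proof gives no numerical upper bound for $N_0$. The number $17$ has a heuristic explanation. On a flat domain, near the turning point of the one-dimensional problem, the amplitude $a(x')$ of the first transversal mode approximately solves $-\Delta a=ca^2$ in $\R^{N-1}$. This equation has positive stable solutions exactly when $N-1\ge16$.

The proof of Theorem \ref{rev} studies the linearized operator on segments parallel to the axis. By Hardy's inequality, or a barrier in the case of the system, a bounded extremal solution must be strongly unstable on some segment. Lemma \ref{key} rules this out. Minimality forces the solution to vary across such a segment, and the instability amplifies this variation by a factor $e^{cN}$ on the way to the axis, which is more than the equation allows. The guiding idea is that the radial variable acts like a time variable in high dimensions (compare \cite{Dav}). The use of Hardy's inequality to detect singular extremal solutions comes from \cite{BV}.

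\medskip
\noindent\textbf{Notation.} We write both problems as
\begin{equation}\label{sys}
-\Delta U=F(U):=(f_1(U_2),f_2(U_1))\ \mbox{ in }\Omega,\qquad U=b\ \mbox{ on }\partial\Omega,
\end{equation}
with a constant vector $b$. For $\ell>0$ we also define a rescaled function $U^{[\ell]}$.
\begin{itemize}
\item \emph{Exponential case.} Here $f_1=f_2=\exp$ and $U_1=U_2=u+\log\lambda$. Put
\[ M(U)=e^{U_1/2},\qquad U_i^{[\ell]}=U_i+2\log\ell. \]
\item \emph{Power case.} Here $f_1(t)=t^p$, $f_2(t)=t^\theta$ and $U=(c_1(1+u),c_2(1+v))$, where $c_1\lambda=c_2^p$ and $c_2\gamma=c_1^\theta$. With $\alpha=\frac{2(p+1)}{p\theta-1}$ and $\beta=\frac{2(\theta+1)}{p\theta-1}$, put
\[ M(U)=\max\{U_1^{1/\alpha},U_2^{1/\beta}\},\qquad U^{[\ell]}=(\ell^\alpha U_1,\ell^\beta U_2). \]
\end{itemize}
In both cases $M(U^{[\ell]})=\ell M(U)$ and $-\Delta U^{[\ell]}=\ell^{-2}F(U^{[\ell]})$. Hence the \emph{dilation} $U^{[\ell]}(\ell x)$ of a minimal solution is a minimal solution on $\Omega/\ell$, with boundary value $b^{[\ell]}$.

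Inequalities between vectors are meant componentwise, and a scalar in such an inequality stands for both components. We always take $j=3-i$. Matrices $W$, such as $F'(U)$, have the form $(W\varphi)_i=W_i\varphi_j$ with $W_i\ge0$. If $\varphi$ is an eigenfunction of $\Delta+W$, then $\varphi^*=(\varphi_2,\varphi_1)$ is one for $\Delta+W^T$. Evaluating Laplacians at a touching point gives the following principle.
\begin{quote}
(T)\quad If $\Phi,S>0$, $-\Delta\Phi=W\Phi$ and $-\Delta S>WS$, then $\max_i\Phi_i/S_i$ has no interior maximum.
\end{quote}

\begin{lemma}\label{basic}
Let $U$ be a minimal solution of \eqref{sys}.
\begin{enumerate}
\item[(a)] Let $O\subset\Omega$ be open. If $S\ge b$ and $-\Delta S\ge F(S)$ in $O$, and $S\ge U$ on $\partial O$, then $S\ge U$ in $O$.
\item[(b)] $U$ has the symmetries of $\Omega$. If $\Omega$ is convex and symmetric about $\{x\cdot e=0\}$, then $\partial_eU\le0$ in $\{x\cdot e>0\}$.
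\item[(c)] A bounded extremal solution $U$ is smooth and minimal. Moreover there is $\Phi>0$, with the symmetries of $\Omega$, such that $-\Delta\Phi=F'(U)\Phi$ in $\Omega$ and $\Phi=0$ on $\partial\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. $U$ is the increasing limit of the iterates $U^0=b$, $-\Delta U^{k+1}=F(U^k)$, $U^{k+1}|_{\partial\Omega}=b$. Parts (a) and (b) hold for the iterates by induction and the maximum principle.

In (c), smoothness follows from elliptic regularity. Minimality holds because any solution is a supersolution for smaller parameters. The principal eigenvalue of $-\Delta-F'(U)$ is simple and nonnegative. If it were positive, this operator would satisfy the maximum principle and be invertible. The implicit function theorem would then give solutions beyond $\lambda^*$.
\end{proof}

For an interval $J$ of length $\ell$, let $\av{h}$ be the mean of $h$ over $J$, and put $\delta(z)=\dist(z,\partial J)/\ell$.

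\begin{lemma}\label{oned}
Suppose that $\varphi>0$ solves $\varphi''+W\varphi=\Lambda\varphi$ in $J$ and vanishes on $\partial J$. Assume $\Lambda\ge0$, $W_i\le K\ell^{-2}$ with $K\ge1$, and $\max_i\max\varphi_i=1$. Then $c\delta\le\varphi\le C\delta$. Also, for each $i$, there is a set of measure at least $c\ell$ on which $W_i\ge c\ell^{-2}$ and $\delta\ge c$. The constants depend only on $K$.
\end{lemma}

\begin{proof}
We may take $\ell=1$. At a point where a component equals $1$ we find $\Lambda\le K$. So $|\varphi_i''|\le K$, which gives $\varphi\le C\delta$. From $-\varphi_i''\le W_i\varphi_j$ we get $\max\varphi_i\le\av{W_i}\max\varphi_j$. Hence $\max\varphi_i\ge1/K$ and $\av{W_i}\ge1/K$ for both $i$. Since $W_i\le K$, the last assertion follows. Finally $\varphi_i''\le K\varphi_i$, and comparison with hyperbolic sines on each side of a maximum point gives $\varphi_i\ge c\delta$.
\end{proof}

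Until the end of the proof of Theorem \ref{rev}, $\Omega$ is a smooth convex body of revolution and $U$ is a minimal solution. We put $n=N-1\ge10$, $x=(x',z)$ and $r=|x'|$. \emph{Constants $c,C>0$ never depend on $n$, $\Omega$ or $b$.}

We regard $U$ as a function of $(r,z)$ on the plane section $\omega$ of $\Omega$, which is convex. The intervals $I_r=\{z:(r,z)\in\omega\}$ decrease with $r\ge0$, and so does $U$. Put
\[ W=F'(U),\qquad y=-U_r/r,\qquad \mu(r)=M(b)+n/r. \]
Differentiating \eqref{sys} gives
\begin{equation}\label{yeq}
y_{rr}+\frac{n+1}{r}y_r+y_{zz}+Wy=0.
\end{equation}
So $y$ is superharmonic as a function of $(x',z)\in\R^{n+2}\times\R$, and $y>0$ by the strong maximum principle.

Let $J\subset I_{r_0}$ be an interval and let $\psi\ge0$ vanish on $\partial J$. Multiply \eqref{yeq} by $\psi$ and integrate by parts in $z$. The boundary terms have a favorable sign, and $W(r,\cdot)\ge W(r_0,\cdot)$ for $r<r_0$. Therefore $Y(r)=\av{y(r,\cdot)\cdot\psi}$ satisfies
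\begin{equation}\label{Yeq}
-Y''-\frac{n+1}{r}Y'\ge\av{y\cdot(\psi''+W(r_0,\cdot)^T\psi)},\qquad 0<r<r_0.
\end{equation}

For $J\subset I_r$, let $\Lambda(r,J)$ be the principal Dirichlet eigenvalue of $\partial_z^2+W(r,\cdot)$ on $J$. A positive value means instability. If $\psi$ is the adjoint eigenfunction, \eqref{Yeq} shows that $\Lambda(r,J)$ is at most the first eigenvalue of the ball of radius $r$ in $\R^{n+2}$. The test function $r^2-|x|^2$ then gives
\begin{equation}\label{crude}
\Lambda(r,J)\le\frac{(n+2)(n+6)}{2r^2}\le\frac{n^2}{r^2}.
\end{equation}

The next lemma is a rescaling argument of the type used in \cite{PQS}.

\begin{lemma}\label{apriori}
\begin{enumerate}
\item[(a)] For large $n$ we have $M(U)\le C\mu(r)$ in $\Omega$.
\item[(b)] In the power case, for each $\e>0$ there is $A$ such that the following holds for large $n$. If $M(U)\ge\e\mu(r)$ somewhere on $\{r\}\times I_r$, then $|I_r|\le A/\mu(r)$.
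\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the statements fails along a sequence with $n_k\to\infty$. We choose points $(r_k,z_k)$ and write $M_k$ for the value of $M(U)$ there. For (a), take a maximum point of $M(U)/\mu$, so that $\mu(r_k)/M_k\to0$. For (b), which we treat once (a) is known, take a point with $M_k\ge\e\mu(r_k)$ and $M_k|I_{r_k}|\to\infty$.

In both situations $\mu(r_k)\le CM_k$, and $M(U)\le CM_k$ for $r\ge r_k/2$. In particular $r_kM_k\to\infty$. The functions
\[ \tilde U_k(s,z)=U^{[1/M_k]}(r_k+s/M_k,\ z_k+z/M_k) \]
are nonincreasing in $s$ and uniformly bounded above for $s\ge-r_kM_k/2$. They satisfy $M(\tilde U_k(0))=1$ and solve, in convex plane domains,
\[ -\tilde U_{ss}-\tilde U_{zz}-\frac{n_k-1}{r_kM_k+s}\tilde U_s=F(\tilde U). \]
Along a subsequence the drift converges locally uniformly to a constant.

\emph{Exponential case.} The boundary values tend to $-\infty$. If the boundary stayed at bounded distance from the origin, comparison in a half-disc bounded by a supporting line would give $\tilde U_k(0)\to-\infty$. So the domains exhaust $\R^2$. By Harnack's inequality a subsequence converges locally to a finite limit $\tilde U$.

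A positive potential on the whole line has a positive principal eigenvalue on some long interval. Applying this to $e^{\tilde U_1(0,\cdot)}$ gives intervals $J_k$ with $\Lambda(r_k,J_k)\ge cM_k^2$. This contradicts \eqref{crude}, because $n_k/r_k=o(M_k)$.

\emph{Power case.} Extend $\tilde U_k$ by its boundary value. Barriers at supporting lines and interior estimates show that the extensions are locally uniformly Lipschitz. Pass to limits of the functions and of the convex domains. The limit domain has nonempty interior. In (b) it contains a quadrant. In (a) the boundary values tend to $0$, while $M(\tilde U_k(0))=1$.

Now let $s\to-\infty$. The slices increase to an interval $I$, and we obtain a bounded nontrivial solution $\bar U\ge0$ of $-\bar U''=F(\bar U)$ on $I$. Both components are concave and positive. If $I$ contained a half-line, they would be nondecreasing towards infinity. Then $\bar U''\le-c$ near infinity, which contradicts positivity. Hence $I$ is bounded, and this proves (b).

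In (a) we also have $\bar U=0$ on $\partial I$, and
\[ \bar U''+F'(\bar U)\bar U=\big((p-1)\bar U_2^p,\ (\theta-1)\bar U_1^\theta\big)>0. \]
So the principal eigenvalue of $\partial_z^2+F'(\bar U)$ is positive on $I$, and hence on some compact subinterval. By continuity, for a fixed very negative $s$ there are intervals $J_k$ with $\Lambda(r_k+s/M_k,J_k)\ge cM_k^2$. This again contradicts \eqref{crude}.
\end{proof}

The central step is that the constant in \eqref{crude} becomes arbitrarily small in high dimensions. No lower bound is imposed on $|J|$, and this is why arbitrarily thin domains are covered.

\begin{lemma}\label{key}
Given $A,\kappa>0$, the following holds for large $n$. If $J\subset I_r$ and $|J|\le A/\mu(r)$, then $\Lambda(r,J)<\kappa n^2/r^2$.
\end{lemma}

\begin{proof}
After a dilation the given radius is $n$. Suppose that $\Lambda:=\Lambda(n,J)\ge\kappa$. Let $\ell=|J|$, so that $\ell\le A$. Constants may now depend on $A$ and $\kappa$, but not on $\ell$.

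By Lemma \ref{apriori}(a), $M(U)\le C/\ell$ for $r\ge n/4$. Replace $U$ by $U^{[\ell]}$, and change $b,y,W$ accordingly. This leaves the eigenvalues unchanged, and now
\begin{equation}\label{norm}
-\Delta U=\ell^{-2}F(U),\qquad W=\ell^{-2}F'(U),\qquad U\le C\ \mbox{ for }r\ge n/4.
\end{equation}
Let $\varphi$ be the eigenfunction for $\Lambda(n,J)$, normalized as in Lemma \ref{oned}. Then $c\delta\le\varphi\le C\delta$.

Let $\tau$ solve $-\tau''=1$ in $J$ with $\tau=0$ on $\partial J$, so that $0\le\tau\le\ell^2\delta$. For a small fixed $c_0>0$, the function $\psi=\varphi^*-c_0(\tau,\tau)$ satisfies $\varphi^*/2\le\psi\le\varphi^*$ and
\[ \psi''+W(n,\cdot)^T\psi\ge\kappa\varphi^*+c_0-Cc_0\delta\ge c_0. \]
Put $Y=\av{y\cdot\psi}$. Integrating \eqref{Yeq} gives
\begin{equation}\label{flux}
-r^{n+1}Y'(r)\ge c_0\int_0^rs^{n+1}\av{y_1+y_2}(s)\,ds,\qquad 0<r<n.
\end{equation}
Thus $Y$ is decreasing. Since $\av{y_1+y_2}\ge Y$, it follows that $-Y'\ge c_0rY/(n+2)$. Hence
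\begin{equation}\label{growth}
Y(n/2)\ge e^{cn}\,Y(n-1).
\end{equation}
Set $D=U(n-3,\cdot)-U(n-1,\cdot)\ge0$. We make two \textbf{claims}, which are proved below:
\begin{align}
d:=\av{D_1+D_2}&\ge c\,\ell^2,\label{claim1}\\
Y(n/2)&\le C\ell^2/n.\label{claim2}
\end{align}
For $n-1<r<n$ the right side of \eqref{flux} is at least $c_0(n-3)^nd$. So $-Y'\ge cd/n$ there, and \eqref{claim1} gives $Y(n-1)\ge c\ell^2/n$. With \eqref{growth} and \eqref{claim2} this yields $e^{cn}\le C$, which is false for large $n$.
\end{proof}

\noindent\textbf{Proof of Claim \eqref{claim1}.} Suppose that $d\le\e^2\ell^2$, where $\e$ is a small constant. We build a supersolution which forces $U$ to decrease faster than this.

Let $\eta\ge0$ be a translate of a fixed smooth function, with integral $1$ and support in $(n-3,n-2)$. For $z\in J$ put $\bar U(z)=\int U(r,z)\eta(r)\,dr$. Then $U(n-2,\cdot)\le\bar U\le U(n-3,\cdot)$. By \eqref{norm} and Jensen's inequality,
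\[ -\bar U''\ge\ell^{-2}F(\bar U)+\int U_r\Big(\frac{n-1}{r}\eta-\eta'\Big)dr\ge\ell^{-2}F(\bar U)-C_1D. \]
Let $g$ solve $-g''=C_1D$ with $g=0$ on $\partial J$. Then
\[ 0\le g\le C\ell^2d\,\delta\le C\e^2\ell^4\delta,\qquad -(\bar U+g)''\ge\ell^{-2}F(\bar U). \]
By Lemma \ref{oned}, each component of $F(\bar U)\ge F(U(n,\cdot))$ is at least $c$ on a set of measure $c\ell$ where $\delta\ge c$. Since $\bar U\ge b$ on $\partial J$, Green's formula gives $\bar U+g\ge b+c\delta$.

For $r\ge n-2$ define
\[ m=\frac{n-2}{2},\qquad h=\Big(\frac{n-2}{r}\Big)^m,\qquad t=\e\ell^2(1-h),\qquad S=\bar U+g-t(r)\varphi. \]
We have $0<h\le1$ and $-\Delta h=\frac14h^{1+2/m}\ge\frac14h^2$. Hence
\[ \Delta t+\kappa t\ge\e\ell^2\Big(\frac{h^2}{4}+\kappa(1-h)\Big)\ge c\e\ell^2. \]
Also $\varphi''\ge\kappa\varphi-\ell^{-2}F'(\bar U)\varphi$, because $\bar U\ge U(n,\cdot)$. Therefore
\[ -\Delta S\ge\ell^{-2}\big(F(\bar U)-tF'(\bar U)\varphi\big)+c\e\ell^2\delta. \]
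For small $\e$, both $S$ and $\bar U$ lie between $b+c\delta$ and $C$. On this range $f_i''\le C/\delta$; in the power case this uses $b\ge0$ and $p,\theta>1$. Since $|S-\bar U|\le C\e\ell^2\delta$, Taylor's formula and the bound on $g$ give
\[ \ell^{-2}F(S)\le\ell^{-2}\big(F(\bar U)-tF'(\bar U)\varphi\big)+C\e^2\ell^2\delta. \]
So for small $\e$ the function $S$ is a supersolution in $O=\Omega\cap\{r>n-2,\ z\in J\}$.

On the parts of $\partial O$ where $r=n-2$ or $z\in\partial J$ we have $S\ge\bar U\ge U$. On the rest of $\partial O$ we have $S\ge b=U$. Lemma \ref{basic}(a) gives $U\le S$ in $O$. Since $h(n-1)\to e^{-1/2}$ as $n\to\infty$, we obtain
\[ D\ge\bar U-U(n-1,\cdot)\ge t(n-1)\varphi-g\ge c\e\ell^2\delta. \]
Thus $d\ge c\e\ell^2$, which contradicts $d\le\e^2\ell^2$ when $\e$ is small. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Claim \eqref{claim2}.} Let $\tilde\varphi$ be the normalized eigenfunction for $\tilde\Lambda=\Lambda(n/4,J)$. Then
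\[ \av{(W(n/4,\cdot)-W(n,\cdot))\tilde\varphi\cdot\varphi^*}=(\tilde\Lambda-\Lambda)\av{\tilde\varphi\cdot\varphi^*}. \]
In particular $\tilde\Lambda\ge\Lambda$, so Lemma \ref{oned} applies to $\tilde\varphi$. By \eqref{crude}, $\tilde\Lambda\le16$. Hence $\av{(W_i(n/4,\cdot)-W_i(n,\cdot))\delta^2}\le C$.

The bound $U\le C$ gives $f_i''(U_j)\ge cf_i'(U_j)$. So $-\partial_rW_i\ge c\,r\,W_i(n,\cdot)\,y_j$ for $n/4<r<n$. With $H_j=W_i(n,\cdot)\delta^2$, we conclude that
\begin{equation}\label{mass}
\int_{n/4}^n\av{H_jy_j}\,dr\le C/n.
\end{equation}

Let $\chi(r)>0$ be the first Dirichlet eigenfunction of the shell $\{n/2-1<r<n/2\}$ in $\R^{n+2}$, and let $e_n$ be its eigenvalue. Normalize it so that $\chi r^{n+1}$ has integral $1$ in $r$. The drift $(n+1)/r$ is bounded on this unit interval, so $e_n\le C$ and $\chi r^{n+1}\le C$. Solve
\[ -\xi_j''+(e_n+\ell^{-2})\xi_j=H_j\ \mbox{ in }J,\qquad \xi_j=0\ \mbox{ on }\partial J. \]
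Lemma \ref{oned} gives $\xi_j\ge c\delta$. Test the positive superharmonic function $y_j$ against $\chi\xi_j$. This gives
\[ \ell^{-2}\int\av{y_j\xi_j}\chi r^{n+1}dr\le\int\av{H_jy_j}\chi r^{n+1}dr\le C/n, \]
where the last step uses \eqref{mass}. Now sum over $j$. Since $\psi\le C\delta$ and $Y$ is decreasing, the left side is at least $c\ell^{-2}Y(n/2)$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{rev}.} Suppose that $n$ is large and the extremal solution $U$ is bounded. Let $\Phi$ be given by Lemma \ref{basic}(c).

\emph{Exponential case.} Write $V=\lambda^*e^{u^*}$ and $\phi=\Phi_1=\Phi_2$. Fix $r$, and put $L=8\pi r/n$. Let $J\subset I_r$ have length $\ell\le L$. Since $V\ge M(b)^2$, we have
\[ M(b)^2-\pi^2/\ell^2\le\Lambda(r,J)\le n^2/r^2. \]
Hence $\mu(r)\le\pi/\ell+2n/r\le17\pi/\ell$, and Lemma \ref{key} gives $\Lambda(r,J)\le n^2/(64r^2)$.

Apply this bound to the test function $\phi(r,z)\cos(\pi(z-s)/L)$ on $I_r\cap\{|z-s|<L/2\}$, and integrate in $s$. The result is
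\[ \int_{I_r}(V\phi^2-\phi_z^2)\,dz\le\Big(\frac{n^2}{64r^2}+\frac{\pi^2}{L^2}\Big)\int_{I_r}\phi^2dz=\frac{n^2}{32r^2}\int_{I_r}\phi^2dz. \]
Hardy's inequality in $x'$ and the equation for $\phi$ now give
\[ \frac{(n-2)^2}{4}\int_\Omega\frac{\phi^2}{r^2}\le\int_\Omega|\nabla_{x'}\phi|^2=\int_\Omega(V\phi^2-\phi_z^2)\le\frac{n^2}{32}\int_\Omega\frac{\phi^2}{r^2}. \]
This is a contradiction.

\emph{Power case.} The linearized operator is not selfadjoint, so we use a barrier in place of Hardy's inequality. Let $m=(n-2)/2$. The function
\[ r^m\max\{\mu(r)^{-\alpha}\Phi_1,\ \mu(r)^{-\beta}\Phi_2\} \]
attains its maximum at a positive radius. After a dilation this radius is $n$. Put $\mu_0=\mu(n)\ge1$. Replace $\Phi$ by a suitable multiple of $(\mu_0^{-\alpha}\Phi_1,\mu_0^{-\beta}\Phi_2)$, and $W$ by $\mu_0^2F'(U^{[1/\mu_0]})$. We then have $-\Delta\Phi=W\Phi$ and $\max_i\max_z\Phi_i(n,z)=1$. Moreover
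\[ W_i\le C\mu_0^2,\qquad \Phi\le C(n/r)^m\qquad\mbox{for }n/4\le r\le4n. \]
Let $I=I_{n/2}$. Barriers of size $1/\mu_0$ at supporting lines of $\omega$ give
\begin{equation}\label{lip}
\Phi\le C(n/r)^m\mu_0\dist(z,\partial I)\qquad\mbox{for }n/2\le r\le2n.
\end{equation}

We next find $\varphi$ on $\bar I$ such that, for $n/2\le r\le2n$,
\begin{equation}\label{slice}
0<\varphi\le1,\qquad \varphi''+W(n/2,\cdot)\varphi\le\tfrac1{32}\varphi,\qquad \Phi\le C(n/r)^m\varphi.
\end{equation}
Fix a small $\e\le1/2$. Suppose first that $M(U)\le\e\mu(n/2)$ on $\{n/2\}\times I$. Since $M(U)\ge M(b)$, this gives $\mu_0\le3$ and $M(U)\le4\e$ on that segment. So $W_i(n/2,\cdot)\le1/32$ if $\e$ is small, and $\varphi=(1,1)$ works.

Otherwise Lemma \ref{apriori}(b) gives $|I|\le A/\mu(n/2)\le A/\mu_0$. Lemma \ref{key} then gives $\Lambda(n/2,I)<1/32$. Extend $W(n/2,\cdot)$ by constants to a slightly larger concentric interval, on which the eigenvalue is still below $1/32$. Add the same constant to $W_1$ and $W_2$ so that the eigenvalue becomes $1/32$. This constant is at most $1/32+\pi^2|I|^{-2}\le C|I|^{-2}$. By Lemma \ref{oned} and \eqref{lip}, the resulting eigenfunction satisfies \eqref{slice}.

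Finally put $\rho=(n/r)^{m-n/4}+(n/r)^{m+n/4}$. For large $n$ and $r\le2n$,
\[ -\Delta\rho=\frac{m^2-n^2/16}{r^2}\rho>\frac1{32}\rho. \]
Hence $S=\rho\varphi$ satisfies $-\Delta S>WS$ in $\Omega\cap\{n/2<r<2n\}$. By (T), the function $\max_i\Phi_i/S_i$ attains its maximum over the closure of this set at $r=n/2$ or at $r=2n$. There it is at most $C2^{-n/4}$. At some point with $r=n$ it is at least $1/2$. This is impossible for large $n$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{cube}.} Suppose that the extremal solution $U$ is bounded, and let $\Phi$ be as in Lemma \ref{basic}(c). Write $|x|_1=\sum_k|x_k|$. We first show that
\begin{equation}\label{l1}
M(U(x))^2\le\frac{4C_0N^2\log(2N)}{|x|_1^2},
\end{equation}
where $C_0=1$ in the exponential case and $C_0=C_0(p,\theta)$ in the power case.

We may assume that all $x_k\ge0$. Let $t=|x|_1/N$. If $x_k>t>x_l$, move these two coordinates towards each other, keeping their sum fixed, until one of them equals $t$. By Lemma \ref{basic}(b) this does not decrease $U$. After finitely many steps we reach $(t,\dots,t)$. Using Lemma \ref{basic}(b) again, we get $U\ge U(x)$ on the cube $Q=[-t,t]^N\subset\Omega$.

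Let $\tau$ solve $-\Delta\tau=1$ in $Q$ with $\tau=0$ on $\partial Q$. The function $q(\xi)=\kappa^{-2}\log\big(\frac1N\sum_k\cosh\kappa\xi_k\big)$ satisfies $\Delta q\le1$ and $q(0)=0$. Taking $\kappa=2\log(2N)/t$ gives
\[ \tau(0)\ge\min_{\partial Q}q\ge\frac{\kappa t-\log(2N)}{\kappa^2}=\frac{t^2}{4\log(2N)}. \]

Let $Z$ solve the ordinary differential system $Z'=F(Z)$, with $Z(0)$ slightly below $U(x)$. Its components are convex. So for $0\le s<1$ the functions $Z(s\tau)$ are strict subsolutions in $Q$, as long as they are defined. They lie strictly below $U$ for $s=0$ and on $\partial Q$, and they cannot touch $U$ from below inside $Q$. Therefore $Z$ does not blow up before time $\tau(0)$.

On the other hand, the blow-up time is at most $C_0M(Z(0))^{-2}$. For the exponential this is explicit. For powers it follows by scaling and comparison, since the solutions starting at $(1,0)$ and $(0,1)$ blow up. Letting $Z(0)\to U(x)$ proves \eqref{l1}.

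\emph{Exponential case.} The symmetric decreasing rearrangement of $|x|_1^{-2}$ is $\varrho_N^{-1}|x|^{-2}$, where by Stirling's inequalities
\[ \varrho_N=\frac\pi4\Big(\frac{N!}{\Gamma(N/2+1)}\Big)^{2/N}\ge\frac{\pi N}{2e}. \]
We combine the Hardy--Littlewood, Hardy and P\'olya--Szeg\H o inequalities with \eqref{l1}:
\[ \frac{\pi N(N-2)^2}{8e}\int\frac{\Phi_1^2}{|x|_1^2}\le\int|\nabla\Phi_1|^2=\int M(U)^2\Phi_1^2\le4N^2\log(2N)\int\frac{\Phi_1^2}{|x|_1^2}. \]
So $\pi(N-2)^2\le32eN\log(2N)$, which is false for $N\ge170$.

\emph{Power case.} For $a>0$ and $x\ne0$ define
\[ \zeta_a(x)=\int_0^\infty s^{a-1}\Pi\,ds,\qquad \Pi=\prod_k\frac1{\cosh(sx_k)}. \]
This function is smooth, positive and homogeneous of degree $-a$. Since $\tanh^2t\le t\tanh t$, we have
\[ -\Delta_x\Pi=s^2\Big(N-2\sum_k\tanh^2(sx_k)\Big)\Pi\ge s^2(N\Pi+2s\,\partial_s\Pi),\qquad -\partial_s\Pi\le|x|_1\Pi. \]
Integration by parts in $s$ gives, for $a>1$,
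\[ -\Delta\zeta_a\ge(N-2a-4)\zeta_{a+2},\qquad |x|_1\zeta_a\ge(a-1)\zeta_{a-1}. \]
Put $h=N/(4|x|_1)$. The map $a\mapsto\log\zeta_a$ is convex, so $\zeta_{a+t}\ge h^t\zeta_a$ for all $a\ge1+N/4$ and $t\ge0$.

By \eqref{l1}, $M(U)\le Bh$ with $B^2=64C_0\log(2N)$. Let $\nu=\beta-\alpha\in[0,2)$. Then $W=F'(U)$ satisfies $W_1\le p(Bh)^{2-\nu}$ and $W_2\le\theta(Bh)^{2+\nu}$. Take $a=1+N/4$ and set
\[ S=(\zeta_a,B^\nu\zeta_{a+\nu}),\qquad \hat S=(\zeta_{a+2},B^\nu\zeta_{a+\nu+2}). \]
The inequalities above give
\[ WS\le\theta B^2\hat S,\qquad -\Delta S\ge(N/2-10)\hat S. \]
So $-\Delta S>WS$ once $N/2-10>64\,\theta C_0\log(2N)$. The quotients $\Phi_i/S_i$ vanish on $\partial\Omega$ and at the origin, and this contradicts (T). \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{bdd}.} The passage to a limiting cylinder follows the idea of \cite{Da,DD}, but here the number of long directions is restricted.

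Fix the ray. Let $E=\{z\in\R^k:\sum a_lz_l^2<1\}$ be an ellipsoid whose extremal solution is bounded. Write $\lambda_E$ for its extremal parameter and $u_E$ for the first component of that solution. Put
\[ \Omega_L=\Big\{(x',z)\in\R^n\times\R^k:\ |x'|^2/L^2+\sum a_lz_l^2<1\Big\}. \]
We show that the extremal solution on $\Omega_L$ is bounded for large $L$ if $n=1$. In the exponential case we show it for all $n\le15$. On an interval the extremal solutions are bounded by \cite{CR,Co}. So (a) follows by scaling, and (b) follows by induction on the dimension. Constants may now depend on $n$ and $E$.

Suppose that the assertion fails along a sequence $L\to\infty$. The minimal branch is continuous in $\lambda$. So there are minimal solutions on $\Omega_L$, with parameters $\lambda_L$, such that
\[ u_L(0)=\max u_L=u_E(0)+1. \]
We have $\lambda_L>\lambda_E$, since otherwise the extremal solution of $E$ would be a supersolution. The $\lambda_L$ are bounded because the domains increase. Comparison with the torsion function of $E$ bounds all components, uniformly up to the boundary.

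A subsequence converges to a bounded solution on $\R^n\times E$ with zero boundary values. It is radially nonincreasing in $x'$, and its parameter is $\lambda\ge\lambda_E$. Its limit as $r=|x'|\to\infty$ is a smooth solution on $E$. Hence $\lambda=\lambda_E$, and this limit lies above the extremal solution of $E$.

In the notation of \eqref{sys} we thus have $D=U-U_E\ge0$ and $D\not\equiv0$. Let $\Phi$ be given by Lemma \ref{basic}(c) on $E$. Its two components are comparable by Hopf's lemma. The function $a(r)=\int_ED\cdot\Phi^*$ is nonnegative and nonincreasing, and $a(0)>0$. By strict convexity and the Cauchy--Schwarz inequality,
\begin{equation}\label{neck}
-\Delta_{x'}a=\int_E\big(F(U)-F(U_E)-F'(U_E)D\big)\cdot\Phi^*\ge ca^2\qquad\mbox{in }\R^n.
\end{equation}
For $n=1$ this is impossible, since a nonnegative concave function on $\R$ is constant.

Now take the exponential case with $2\le n\le15$. From \eqref{neck} we get $-a'\ge cra^2$, so $a\le Cr^{-2}$. Since $-r^{n-1}a'$ is nondecreasing, $|a'|\le Cr^{-3}$. The function $w=-u_r\ge0$ vanishes on the boundary of the cylinder and solves
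\[ -\Delta w+\frac{n-1}{r^2}w=\lambda e^uw. \]
The Harnack and Carleson estimates give $w\le C|a'|\le Cr^{-3}$ for $r\ge2$.

The limit $u$ inherits semi-stability. As in \cite{CC}, we test it with $w\eta(r)$ and obtain
\[ (n-1)\int\frac{w^2\eta^2}{r^2}\le\int w^2\eta'^2. \]
Take $\eta=\min\{1,r^{-\sqrt{n-1}}\}$, cut off between $R$ and $2R$. The two sides cancel on $\{1<r<R\}$, so
\[ \int_{r<1}\frac{w^2}{r^2}\le CR^{\,n-8-2\sqrt{n-1}}. \]
The exponent is negative for $n\le15$. Letting $R\to\infty$ gives $w=0$ for $r<1$. Then $a$ is constant near the origin, which contradicts \eqref{neck} and $a(0)>0$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Br} H. Brezis, \emph{Some of my favorite open problems}, Rend. Lincei Mat. Appl. 34 (2023), 307--335.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, \emph{Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations 1 (1996), 73--90.

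\bibitem{BV} H. Brezis and J. L. V\'azquez, \emph{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid 10 (1997), 443--469.

\bibitem{CC} X. Cabr\'e and A. Capella, \emph{Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. 238 (2006), 709--733.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

\bibitem{CDG} W. Chen, L. Dupaigne and M. Ghergu, \emph{A new critical curve for the Lane-Emden system}, arXiv:1302.4685.

\bibitem{Co} C. Cowan, \emph{Regularity of stable solutions of a Lane-Emden type system}, arXiv preprint, June 2012.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. 58 (1975), 207--218.

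\bibitem{Da} E. N. Dancer, \emph{Weakly nonlinear Dirichlet problems on long or thin domains}, Mem. Amer. Math. Soc. 105 (1993), no. 501.

\bibitem{Dav} B. Davey, \emph{Parabolic theory as a high-dimensional limit of elliptic theory}, Arch. Ration. Mech. Anal. 228 (2018), 159--196.

\bibitem{DD} J. D\'avila and L. Dupaigne, \emph{Perturbing singular solutions of the Gelfand problem}, Commun. Contemp. Math. 9 (2007), 639--680.

\bibitem{DGH} L. Dupaigne, M. Ghergu and H. Hajlaoui, \emph{Asymptotically homogeneous solutions of the supercritical Lane-Emden system}, arXiv:2312.07097.

\bibitem{JL} D. D. Joseph and T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem{Mo} M. Montenegro, \emph{Minimal solutions for a class of elliptic systems}, Bull. London Math. Soc. 37 (2005), 405--416.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

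\bibitem{YZ} B. Yu and Y. Zhou, \emph{Singular extremal solutions on thin ellipsoids with varying nonlinearities}, arXiv:2609.06673.

\bibitem{X} \emph{A sufficient condition for singular extremal solutions on a prescribed domain}, preprint, arXiv:2612.08423.

\end{thebibliography}

\end{document}
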